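# On the risk of uniform prior Bayes estimators over convex sets for spherically symmetric distributions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hartigan proved that, when a multivariate normal mean is restricted to a convex set, the Bayes estimator for the uniform prior on that set dominates the observation $X$ under squared error loss. We determine whether normality is needed within the spherically symmetric family. It is not: dominance holds on every convex set in $\mathbb R^p$ for the densities proportional to $(1-|z|^2)_+^a$ with $a\ge\max\{0,\frac p2-1\}$, including the uniform distribution on a disc. However, for $p\ge2$ the theorem fails for every non-normal density whose generator has a decreasing hazard rate and which has a moment of order greater than two. Among scale mixtures of normals with such a moment, it therefore characterizes the normal distribution. For Student errors and the positive orthant, the ratio of the two risks grows at least linearly with $p$.

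## Contents

1. Introduction
2. Main results
3. Examples and final comments
4. Appendix

References

## 1. Introduction

We consider estimating $\theta\in\mathbb R^p$ under loss $|d-\theta|^2$ from $X=\theta+Z$, where $Z$ has a known spherically symmetric density $f$ and $R_0=E|Z|^2<\infty$. The parameter is restricted to a closed convex set $C$ with nonempty interior. The Bayes estimator for the uniform prior on $C$ is

$$\delta_C(x)=\frac{\int_C\theta f(x-\theta)\,d\theta}{\int_C f(x-\theta)\,d\theta}=x-E[Z\mid x-Z\in C].\tag{1}$$

For normal $f$, Hartigan [10] proved that

$$R(\theta,\delta_C)=E_\theta|\delta_C(X)-\theta|^2\le R_0\quad\text{for all such }C\text{ and all }\theta\in C.\tag{H}$$

The question addressed here is whether (H) holds for other spherically symmetric distributions. We show that:

**(i)** (H) holds for $f(z)\propto(1-|z|^2)_+^a$ whenever $a\ge\max\{0,\frac p2-1\}$ (Theorem 1);

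**(ii)** for $p\ge2$, and given a moment of order greater than two, (H) fails for every non-normal $f$ whose generator has a nonincreasing hazard rate, and $\delta_C$ is then not minimax on certain cones with two faces (Theorem 2);

**(iii)** in particular, for $p\ge 2$ the normal distribution is the only scale mixture of normals with such a moment that satisfies (H) (Corollary 2).

The hazard rate is increasing in (i) and constant for the normal. Thus the theorem extends to models on one side of the normal and breaks down on the other.

Earlier work is as follows. For $p=1$, normality plays no special role. Katz's result [11] for a nonnegative normal mean was extended to general location families by Farrell [7], and Marchand and Strawderman [13] treated intervals and half-lines. For two ordered location parameters with independent errors, Blumenthal and Cohen [2] gave sufficient conditions for the minimaxity of $\delta_C$, along with numerical evidence that it can fail. For general convex sets, the closest result is Hartigan's; an analogue for normal predictive densities is given in [8]. Marchand and Strawderman [14] showed that $X$ remains minimax on cones for general location models, and deduced from [10] the minimaxity of $\delta_C$ in the normal case.

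Much of Stein estimation has been carried over to spherically symmetric models (see [4]). To our knowledge, however, (H) has not been proved or disproved for any non-normal spherically symmetric distribution with $p\ge2$.

The proof of (i) rests on a differential identity for the risk along the dilations $\lambda C$. The identity contains two terms. The first corresponds to the boundary term in Hartigan's proof. The second is a sum of $2\times2$ minors, which we control by the Brunn–Minkowski inequality. Integrating a risk difference along a one-parameter family is in the spirit of Kubokawa's method [12]. For (ii), we fold a half-plane into a wedge and compute the first variation of the risk.

## 2. Main results

The following notation is used throughout.

*Checklist*

- $f(z)=f_0(|z|^2/2)$, where $f_0$ is the generator
- $F_0(t)=\int_t^\infty f_0(v)\,dv$ and $F(z)=F_0(|z|^2/2)$, so that $\nabla F(z)=-zf(z)$
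- $f_0/F_0$: the hazard rate of the generator (for $p=2$, it is the hazard rate of $|Z|^2/2$)
- $\sigma_2(H)=\frac12\{(\operatorname{tr}H)^2-\operatorname{tr}H^2\}$: the sum of the principal $2\times2$ minors of a square matrix $H$
- $B_r$: the closed ball of radius $r$ centred at $0$

The ratio $F_0/f_0$ is familiar from Stein estimation [1, 15]. We begin by noting that unconstrained coordinates can be discarded.

**Lemma 1.** *Let $C=C_0\times\mathbb R^{p-d}$, and write $x=(x',x'')$ accordingly. Then $\delta_C(x)=(\delta_{C_0}(x'),x'')$, where $\delta_{C_0}$ is computed from the distribution of $Z'$. Hence $R(\theta,\delta_C)-R_0=R(\theta',\delta_{C_0})-E|Z'|^2$.*

*Proof.* The conditioning event in (1) involves only $Z'$, and $(Z',-Z'')$ is distributed as $Z$. □

We first treat the models in (i). Put $K=a+1$ and $n=p+2K$, and assume for now that $K>1$. Dropping the normalizing constant, write

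$$\phi(w)=\tfrac12(1-|w|^2),\qquad F=\phi_+^K,\qquad f=K\phi_+^{K-1},\qquad u=K(K-1)\phi^{K-2}1_{\{\phi>0\}}.$$

The function $u$ is integrable, $\nabla f=-wu$, and $\phi u=(K-1)f$.

Suppose that $\theta=0$ is an interior point of $C$. For $\lambda>0$ and $|x|\le1$, let $\Omega=\lambda C-x$ and

$$m=\int_\Omega f,\qquad M=\int_\Omega F,\qquad h=\frac1m\int_\Omega wf(w)\,dw,\qquad\delta=x+h=\delta_{\lambda C}(x).$$

Up to a positive constant, $R(0,\delta_{\lambda C})-R_0$ equals

$$D(\lambda)=\int f(x)\,(|h|^2+2x\cdot h)\,dx.$$

For a compactly supported $\chi\in W^{1,1}(\mathbb R^p)$, the integral $\int_\Omega\chi$ is continuously differentiable in $(x,\lambda)$, with

$$\nabla_x\int_\Omega\chi=-\int_\Omega\nabla\chi,\qquad\lambda\partial_\lambda\int_\Omega\chi=\int_\Omega\operatorname{div}\{(w+x)\chi\}.\tag{2}$$

This is clear for smooth $\chi$ and follows in general by approximation. Since $0$ is interior to $C$, we have $m>0$, so $h$ is $C^1$ on a neighbourhood of $B_1\times(0,\infty)$. Set

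$$H=(\partial h_i/\partial x_j)_{i,j},\qquad\dot h=\lambda\partial_\lambda h,\qquad\beta=\lambda\partial_\lambda m/m.$$

The sets $\lambda C$ increase with $\lambda$, so $\beta\ge0$.

**Lemma 2.** *For all $\lambda>0$,*

$$\frac\lambda2D'(\lambda)-(n-1)D(\lambda)=\int\big\{f(x)\,\beta\,(1-|h|^2)+2F(x)\,\sigma_2(H)\big\}\,dx.\tag{3}$$

*Proof.* Let $b=m^{-1}\int_\Omega wu$ and $A_0=m^{-1}\int_\Omega ww^\top u-I$. Apply (2) to $f$ and to $w_if$, using $|w|^2u=u-2(K-1)f$. This gives

$$H=A_0-hb^\top,\qquad\beta=-\operatorname{tr}A_0-x\cdot b,\qquad\dot h=(n-1-\beta)h-A_0x-b.\tag{4}$$

In particular, $\operatorname{tr}H=-\beta-\delta\cdot b$ and $x^\top H\delta=x^\top A_0\delta-(x\cdot h)(\delta\cdot b)$. Since $A_0$ is symmetric,

$$\begin{aligned}(1+x\cdot h)\operatorname{tr}H-x^\top H\delta&=-\beta(1+x\cdot h)-\delta\cdot(A_0x+b)\\&=\delta\cdot\dot h-(n-1)\,\delta\cdot h-\beta(1-|h|^2).\end{aligned}\tag{5}$$

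We now integrate by parts twice. First, since $(1-|x|^2)u=2(K-1)f$,

$$0=\int\operatorname{div}\big[f\{h-(x\cdot h)x\}\big]=\int f\,\{\operatorname{tr}H-x^\top Hx-(n-1)\,x\cdot h\}.$$

Second, a $C^2$ vector field satisfies the classical identity $\operatorname{div}\{(\operatorname{tr}H)h-Hh\}=2\sigma_2(H)$. Hence

$$\int2F\sigma_2(H)=\int f\,\{(x\cdot h)\operatorname{tr}H-x^\top Hh\},$$

and this extends to $C^1$ fields by mollification. Adding the last two displays and using (5), we obtain

$$\int2F\sigma_2(H)=\int f\,\{\delta\cdot\dot h-(n-1)(|h|^2+2x\cdot h)-\beta(1-|h|^2)\}.$$

As $\lambda D'(\lambda)=2\int f\,\delta\cdot\dot h$, this is (3). □

The matrix $H$ is not symmetric in general, so the sign of $\sigma_2(H)$ does not follow from logconcavity alone. The next lemma is the main step.

**Lemma 3.** *If $K>1$ and $2K\ge p$, then $\sigma_2(H)\ge0$ for all $|x|\le1$ and $\lambda>0$.*

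*Proof.* Fix $(x,\lambda)$. Let $\mathbb E$ denote expectation under the density $f1_\Omega/m$, and put

$$\rho=\frac mM,\qquad\gamma=\frac1K-\frac1{K+p}.$$

Then $\mathbb Ew=h$ and $\mathbb E\phi=K/\rho$. On polynomials in $w$, define the symmetric bilinear forms

$$\begin{aligned}V(\psi,\chi)&=\frac1m\int_\Omega\psi\chi u-\frac{K-1}K\,\rho\,\mathbb E\psi\,\mathbb E\chi,\\ \langle\psi,\chi\rangle&=\mathbb E(\nabla\psi\cdot\nabla\chi)+\gamma\rho\,\mathbb E\psi\,\mathbb E\chi.\end{aligned}$$

Lemma 6 in the Appendix shows that

$$0\le V(\psi,\psi)\le\langle\psi,\psi\rangle,\qquad V(\phi,\cdot)=0,\qquad\rho\,\mathbb E|w-h|^2\le p.\tag{6}$$

The functions $\psi_i=w_i-h_i$ have mean zero. For $\langle\cdot,\cdot\rangle$, they are orthonormal and orthogonal to constants. Rotating the coordinates, which does not change $\sigma_2(H)$, we may assume that

$$V(\psi_i,\psi_j)=(1-a_i)1_{\{i=j\}},\qquad0\le a_i\le1.$$

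Put $k_i=V(\psi_i,1)$. By (4), $H_{ij}=V(\psi_i,w_j)-1_{\{i=j\}}$, that is,

$$H=-\operatorname{diag}(a_1,\dots,a_p)+kh^\top.$$

Both $V$ and $\langle\cdot,\cdot\rangle-V$ are positive semidefinite, so $k_i=0$ whenever $a_i\in\{0,1\}$. Let $\mathcal I=\{i:0<a_i<1\}$. Set $\epsilon_i=k_ih_i/a_i$ for $i\in\mathcal I$, and $\epsilon_i=0$ otherwise. Then $k_ih_i=a_i\epsilon_i$ for every $i$, and expanding the minors gives

$$\sigma_2(H)=\sum_{i<j}a_ia_j(1-\epsilon_i-\epsilon_j).$$

It therefore suffices to prove that $\sum_i(\epsilon_i)_+\le1$.

Let $c=2/\gamma-K=K+2K^2/p$, and consider

$$\chi=\phi+\sum_ih_i\psi_i+\frac c\rho.$$

We have $\nabla\chi=h-w$ and $\mathbb E\chi=2/(\gamma\rho)$. Thus $\langle\psi_i,\chi\rangle=0$ for all $i$, and by (6),

$$\langle\chi,\chi\rangle\le\frac{p+4/\gamma}\rho,\qquad v_i:=V(\psi_i,\chi)=(1-a_i)h_i+\frac{ck_i}\rho.$$

The $\psi_i$ are orthogonal for both $V$ and $\langle\cdot,\cdot\rangle-V$. Bessel's inequality for these two forms yields

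$$\sum_{i\in\mathcal I}\frac{v_i^2}{1-a_i}\le V(\chi,\chi),\qquad\sum_{i\in\mathcal I}\frac{v_i^2}{a_i}\le\langle\chi,\chi\rangle-V(\chi,\chi).$$

Adding them gives $\sum_{i\in\mathcal I}v_i^2/\{a_i(1-a_i)\}\le\langle\chi,\chi\rangle$. Since $v_i^2\ge4c(1-a_i)(h_ik_i)_+/\rho$, we conclude that

$$\sum_i(\epsilon_i)_+\le\frac{p+4/\gamma}{4c}=\frac{p+4K+4K^2/p}{4K+8K^2/p}.$$

The right side is at most $1$ exactly when $p\le2K$. □

**Theorem 1.** *Let $f(z)\propto(1-|z|^2)^a1_{\{|z|<1\}}$ on $\mathbb R^p$, with $a\ge\max\{0,\frac p2-1\}$. For every closed convex set $C$ with nonempty interior,*

$$R(\theta,\delta_C)\le R_0\quad\text{for all }\theta\in C.$$

*The inequality is strict at interior points whose distance to the boundary is less than $2$. In particular, $\delta_C$ dominates $X$ whenever $C\ne\mathbb R^p$.*

*Proof.* Let $\theta$ be an interior point, translated to $0$, and suppose first that $K>1$. Choose $\Lambda>1$ with $\Lambda C\supset B_2$. For $\lambda=\Lambda$ and $|x|\le1$ we have $\Omega\supset B_1$, so $h=0$ and $D(\Lambda)=0$.

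We indicate the value of $\lambda$ by a subscript. For $\lambda\ge1$, Jensen's inequality gives

$$1-|h|^2\ge2\,\mathbb E\phi=2KM_\lambda/m_\lambda\ge2KM_1/m_\lambda.$$

Lemmas 2 and 3 then imply

$$\frac d{d\lambda}\{\lambda^{2-2n}D(\lambda)\}\ge4K\lambda^{2-2n}\int f\,M_1\frac{\partial_\lambda m_\lambda}{m_\lambda^2}\,dx.$$

Integrating over $[1,\Lambda]$, we obtain

$$D(1)\le-4K\Lambda^{2-2n}\int f\,M_1\Big(\frac1{m_1}-\frac1{m_\Lambda}\Big)dx\le0.\tag{7}$$

The case $K=1$ arises only for $p\le2$. There, (7) follows on letting $K\downarrow1$, by dominated convergence, since $|h|\le1$ and $M_1/m_1\le\frac12$.

If $0$ is at distance less than $2$ from the boundary, then $m_1<m_\Lambda$ on a nonempty open subset of $B_1$. Hence $D(1)<0$.

Finally, let $\theta$ be a boundary point, and take interior points $\theta_j\to\theta$. For $|z|<1$, the denominator in (1) is positive at $\theta+z$, so $\delta_C(\theta_j+z)\to\delta_C(\theta+z)$. Fatou's lemma gives $R(\theta,\delta_C)\le R_0$. □

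**Corollary 1.**

(a) *Under the assumptions of Theorem 1, $\delta_C$ is minimax on every closed convex cone $C$ with nonempty interior.*

(b) *If $Z$ is uniform on a ball in $\mathbb R^p$, then $R(\theta,\delta_C)\le R_0$ on every set $C=C_0\times\mathbb R^{p-d}$ with $C_0$ closed and convex with nonempty interior and $d\le1+\frac p2$.*

*Proof.* **(a)** The estimator $X$ is minimax on $\mathbb R^p$. By [14, Theorem 1], it remains minimax on any set that has a sequence of translates increasing to $\mathbb R^p$. The sets $C-je$, $j=1,2,\dots$, with $e$ interior to $C$, form such a sequence.

**(b)** After scaling, $Z'$ has density proportional to $(1-|z'|^2)_+^{(p-d)/2}$, and $(p-d)/2\ge d/2-1$. Apply Lemma 1 and Theorem 1. □

We turn to heavier tails, under the following assumption.

**(D)** $f_0$ is positive, its hazard rate $f_0/F_0$ is nonincreasing and nonconstant on $(0,\infty)$, and $E|Z|^q<\infty$ for some $q>2$.

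The next two lemmas concern $p=2$. Here $f$ is normalized, and we write $x=(s,t)$. Let $g$ and $G$ be the density and distribution function of $Z_2$, and put

$$F_1(t)=\int F(s,t)\,ds,\qquad P(t)=\int f(s,t)F(s,t)\,ds,\qquad J(t)=\int F(s,t)^2\,ds.$$

Since $F\le F(0)=1/(2\pi)$, these functions are locally integrable. Moreover $F_1(t)=\int_t^\infty vg(v)\,dv$ and $J'=-2tP$.

For $0\le\omega\le\pi/2$, let $C_\omega$ be the wedge of points with polar angle in $[\omega,\pi]$. Write $\delta_\omega=\delta_{C_\omega}$ and $r(\omega)=R(0,\delta_\omega)$. For the half-plane $C_0$, (1) gives $\delta_0(s,t)=(s,d(t))$, where

$$d=t+F_1/G>0,\qquad(d/G)'=1/G-2dg/G^2.\tag{8}$$

**Lemma 4.** *Let $p=2$ and assume (D). Then $r(0)=R_0$, and*

$$\liminf_{\omega\downarrow0}\frac{r(\omega)-r(0)}\omega\ge\Gamma:=\int\frac{4d^2P-2J}{G}\,dt,$$

*where the integrand has an integrable negative part.*

*Proof.* We have $g\,(d^2-t^2)=-(F_1^2/G)'$. The function $F_1^2/G$ vanishes at $+\infty$. It also vanishes at $-\infty$, because $F_1(t)^2/G(t)\le E[Z_2^2;Z_2\le t]$. Hence $r(0)=R_0$.

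Let $m_\omega$ be the denominator in (1) for $C_\omega$, and let $e_\omega=(\cos\omega,\sin\omega)$. In polar coordinates, $\omega\mapsto\delta_\omega(x)$ is seen to be absolutely continuous, with

$$\partial_\omega|\delta_\omega|^2=\frac2{m_\omega}\int_0^\infty\delta_\omega\cdot(\delta_\omega-ye_\omega)\,f(x-ye_\omega)\,y\,dy.$$

Multiply by $f(x)$, integrate in $x$, and rotate by $-\omega$. The result is

$$\Gamma(\omega)=2\int\!\!\int_0^\infty\frac{\tilde\delta_\omega\cdot(\tilde\delta_\omega-ye_0)}{\tilde m_\omega}\,f(s,t)f(s-y,t)\,y\,dy\,dx,\tag{9}$$

where the tildes refer to the wedge with angles in $[0,\pi-\omega]$.

This wedge contains the first quadrant, so $\tilde m_\omega\ge m_+(x):=\Pr(Z_1\le s,Z_2\le t)$. Also $\tilde\delta_\omega\cdot(\tilde\delta_\omega-ye_0)\ge-y^2/4$. By Lemma 7 in the Appendix, the integrand in (9) is therefore bounded below by an integrable function that does not depend on $\omega$. Fubini's theorem gives $r(\omega)-r(0)=\int_0^\omega\Gamma(v)\,dv$, and Fatou's lemma gives $\liminf_{\omega\downarrow0}\Gamma(\omega)\ge\Gamma(0)$.

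It remains to evaluate $\Gamma(0)$. With $s'=s-y$,

$$\Gamma(0)=2\int\frac{dt}{G(t)}\iint_{s'<s}(s-s')\{d(t)^2+ss'\}f(s,t)f(s',t)\,ds'\,ds.$$

Fix $t\neq0$, and suppress it from the notation. Since $sf=-\partial_sF$, integration by parts gives

$$\iint_{s'<s}(s-s')f(s)f(s')=2P,$$

$$\iint_{s'<s}(s-s')\,ss'f(s)f(s')=\int\partial_sF(s)\int_{-\infty}^sF(s')\,ds'\,ds=-J.$$

Thus $\Gamma(0)=\Gamma$. □

**Lemma 5.** *Let $p=2$ and assume (D). Then $\Gamma>0$.*

*Proof.* From (8) and $J'=-2tP$,

$$\frac{4d^2P-2J}G=\frac{4d}{G^2}(F_1P-gJ)-2\Big(\frac{Jd}G\Big)'.$$

Integrate over $[-L,L]$. The boundary term at $-L$ is nonnegative. The term at $L$ tends to $0$, because $J(L)\le F(0,L)F_1(L)$, $LF_1(L)\le EZ_2^2$ and $d(L)\sim L$. It is therefore enough to show that $F_1P-gJ$ is nonnegative, and positive on a set of positive measure.

With $t$ again suppressed,

$$F_1P-gJ=\frac12\iint F(s)F(s')\Big\{\frac{f(s)}{F(s)}-\frac{f(s')}{F(s')}\Big\}\{F(s)-F(s')\}\,ds\,ds'.$$

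The ratio $f/F$ is nonincreasing in $|s|$, and $F$ is strictly decreasing in $|s|$. So the integrand is nonnegative. As the hazard rate is not constant, the integral is positive for all small $|t|\ne0$. □

**Theorem 2.** *Let $p\ge2$ and assume (D). For all sufficiently small $\omega>0$, the convex cone $C=C_\omega\times\mathbb R^{p-2}$ satisfies $R(0,\delta_C)>R_0$. Hence $\delta_C$ does not dominate $X$ and is not minimax.*

*Proof.* For $p=2$, combine Lemmas 4 and 5. For $p>2$, by Lemma 1 it suffices to check (D) for $(Z_1,Z_2)$.

The hazard rate is nonincreasing exactly when $F_0$ is logconvex. For the bivariate marginal, $F_0(t)$ is replaced by $\int_{\mathbb R^{p-2}}F_0(t+|y|^2/2)\,dy$, which is logconvex by Hölder's inequality. If its hazard rate were constant, the marginal would be normal. Then $Z$ would be normal, since its characteristic function is radial, and this is excluded by (D).

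The last assertion follows because $X$ has constant risk $R_0$. □

**Corollary 2.** *Let $p\ge2$ and $Z=\sigma N$, where $N\sim N_p(0,I)$ is independent of $\sigma>0$ and $E\sigma^q<\infty$ for some $q>2$. Then (H) holds if and only if $\sigma$ is degenerate.*

*Proof.* Sufficiency is Hartigan's theorem. For necessity, note that $F_0(t)=E[\sigma^2(2\pi\sigma^2)^{-p/2}e^{-t/\sigma^2}]$ is logconvex, and strictly so unless $\sigma$ is degenerate. Thus (D) holds and Theorem 2 applies. □

## 3. Examples and final comments

**Example 1.** (Bounded errors) Theorem 1 covers the uniform distribution on a disc, and the Epanechnikov density ($a=1$) for $p\le4$. It also covers the first $p\ge2$ coordinates of a uniform point on a sphere in $\mathbb R^n$, for every $n\ge2p$. In each case $\delta_C$ is minimax for orthant, simple order and tree order restrictions. After rescaling, these distributions converge to the normal as $a\to\infty$.

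**Example 2.** (Student errors) Corollary 2 applies to the multivariate Student distribution with any $\nu>2$ degrees of freedom. In high dimension the failure is large. For the orthant $C=[0,\infty)^p$, we claim that

$$R(0,\delta_C)\ge c_\nu\,p\,R_0\quad\text{for all large }p,\tag{10}$$

with $c_\nu>0$. Below, $c$ and $c'$ denote positive constants depending only on $\nu$.

Write $Z=\sigma N$ with $\nu/\sigma^2\sim\chi^2_\nu$. The density $\pi$ of $\sigma$ is of order $\sigma^{-\nu-1}$ on $[1,\infty)$, and $R_0=p\nu/(\nu-2)$. Let $\Phi$ be the standard normal distribution function, and let $\zeta(v)=v+\Phi'(v)/\Phi(v)$, which is increasing. The posterior density of $\sigma$ is proportional to $\pi(\sigma)\ell(\sigma)$, and

$$\ell(\sigma)=\prod_j2\Phi(x_j/\sigma),\qquad\delta_{C,j}(x)=E[\sigma\zeta(x_j/\sigma)\mid x].$$

Since $(\log\Phi)''$ is continuous with values in $(-1,0)$,

$$\zeta(0)v-v^2/2\le\log2\Phi(v)\le\zeta(0)v-c\min(v^2,1).$$

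Consider the event that $-\sqrt p\le\sum_jx_j\le0$, that $|x|^2\le8p$, and that at least $p/10$ coordinates exceed $1$. Under $\theta=0$, its probability is bounded away from $0$ for large $p$. To see this, condition on $\sigma\in[1,2]$ and use the law of large numbers.

On this event, $\ell(\sigma)\le\exp\{-cp\min(\sigma^{-2},1)\}$ for all $\sigma$, while $\ell(\sigma)\ge e^{-5}$ for $\sigma\ge\sqrt p$. Hence

$$\int_0^\infty\pi\ell\le c'p^{-\nu/2},\qquad\int_{\sqrt p}^\infty\pi\ell\ge cp^{-\nu/2},$$

so that $E[\sigma\mid x]\ge c\sqrt p$. For each positive coordinate, $\delta_{C,j}(x)\ge\zeta(0)E[\sigma\mid x]$. Therefore $|\delta_C(x)|^2\ge cp^2$ on the event, which proves (10).

*Remark* 1. The constraint of Theorem 2 consists of two linear inequalities. One inequality cannot produce a counterexample: by Lemma 1 the problem is then one-dimensional, and Farrell's result [7] applies.

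*Remark* 2. We do not obtain a description of all spherically symmetric densities satisfying (H). For an increasing hazard rate, the expression for $F_1P-gJ$ in Lemma 5 changes sign, which suggests that (H) may hold throughout that class. We have not proved this. In particular, the range $0\le a<\frac p2-1$ remains open for general convex sets. The restriction $2K\ge p$ enters only in the last line of the proof of Lemma 3.

## 4. Appendix

Lemma 6 uses the following consequence of the Brunn–Minkowski inequality, due to Borell [3] and to Brascamp and Lieb [5]. If $\varphi$ is concave on a bounded convex set $U\subset\mathbb R^p\times\mathbb R$ with sections $U_\tau$, and $K>0$, then

$$\tau\mapsto\Big\{\int_{U_\tau}\varphi(w,\tau)_+^K\,dw\Big\}^{1/(K+p)}$$

is concave on the interval where it is positive. The upper bound in (6) is a dimensional variance inequality of the type studied by Bobkov and Ledoux [6] and Nguyen [9]. We derive the form needed here by the usual linearization.

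**Lemma 6.** *In the setting of Lemma 3, the three statements in (6) hold.*

*Proof.* The identity $V(\phi,\cdot)=0$ follows from $\phi u=(K-1)f$ and $\mathbb E\phi=K/\rho$. The inequality $V(\psi,\psi)\ge0$ is the Cauchy–Schwarz inequality

$$\Big(\int\psi\phi^{K-1}\Big)^2\le\int\psi^2\phi^{K-2}\int\phi^K,$$

with the integrals taken over $\Omega\cap B_1$.

For the upper bound, fix $\varepsilon>0$ and let

$$\varphi(w,\tau)=\phi(w)+\tau\psi(w)-\frac{\tau^2}2\{|\nabla\psi(w)|^2+\varepsilon\}.$$

At $\tau=0$, the Hessian of $\varphi$ is the negative definite form $(v,\eta)\mapsto-|v-\eta\nabla\psi|^2-\varepsilon\eta^2$. So $\varphi$ is concave on $B_2\times[-\tau_0,\tau_0]$ for some $\tau_0>0$.

Put $M(\tau)=\int_{\Omega\cap B_2}\varphi(w,\tau)_+^K\,dw$. Then $M(0)=M$, $M'(0)=m\,\mathbb E\psi$, and $M(\tau)^{1/(K+p)}$ is concave near $0$. Bounding this last function by its tangent at $0$ gives

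$$\limsup_{\tau\to0}\frac{M(\tau)+M(-\tau)-2M}{\tau^2}\le\Big(1-\frac1{K+p}\Big)\frac{(m\,\mathbb E\psi)^2}M.$$

The corresponding difference quotients of $\varphi_+^K$ converge almost everywhere to $u\psi^2-f(|\nabla\psi|^2+\varepsilon)$. By the convexity of $y\mapsto y_+^K$, they are bounded below by $-f(|\nabla\psi|^2+\varepsilon)$. Applying Fatou's lemma and letting $\varepsilon\downarrow0$, we get

$$\frac1m\int_\Omega\psi^2u\le\mathbb E|\nabla\psi|^2+\Big(1-\frac1{K+p}\Big)\rho\,(\mathbb E\psi)^2.$$

This is $V(\psi,\psi)\le\langle\psi,\psi\rangle$.

Finally, $h\in\Omega$ by convexity, so dilating $\Omega$ about $h$ does not decrease $\int_\Omega F$. Therefore

$$0\le\int_\Omega\operatorname{div}\{(w-h)F\}=pM-m\,\mathbb E|w-h|^2.\qquad\square$$

**Lemma 7.** *Let $p=2$ and assume (D). Then*

$$\int\frac{f(s,t)}{m_+(s,t)}\int_0^\infty y^3f(s-y,t)\,dy\,ds\,dt<\infty.$$

*Proof.* Let $S(\varrho)=\Pr(|Z|\ge\varrho)=2\pi F_0(\varrho^2/2)$ and $T(\varrho)=E[|Z|^2;|Z|\ge\varrho]$. Put $\kappa=1-2/q$ and $\xi=(1+\kappa/2)^{1/2}$. Hölder's inequality gives $T\le c_1S^\kappa$. Since $F_0$ is logconvex and $S(0)=1$,

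$$S(\xi\varrho)\ge S(\varrho)^{\xi^2}.$$

For $x\neq0$, let $v=(|s|,|t|)/|x|$. The unit vectors exceeding $v/\xi$ coordinatewise form an arc of length $\arccos(v_1/\xi)-\arcsin(v_2/\xi)$. This length is continuous and positive in $v$, hence bounded away from $0$. Consequently

$$m_+(x)\ge\Pr(Z_1\ge|s|,\,Z_2\ge|t|)\ge c_2S(\xi|x|)\ge c_2S(|x|)^{\xi^2}.\tag{11}$$

The substitution $\varrho^2=y^2+t^2$ also shows that

$$\int_{y_0}^\infty y^3f(y,t)\,dy\le T\Big(\sqrt{y_0^2+t^2}\Big)\quad\text{for }y_0\ge0.\tag{12}$$

For $s<0$, the inner integral in the statement is at most $T(|x|)$, by (12). By (11), this region contributes at most a constant times $E\,S(|Z|)^{-1+\kappa/2}$. This is finite because $S(|Z|)$ is uniform on $(0,1)$.

For $s\ge0$, we have $m_+\ge G(t)/2$ and $y^3\le4(|s|^3+|s-y|^3)$. By (12), this region contributes at most $32\int T(|t|)\,g(t)/G(t)\,dt$. Since $G(t)\ge m_+(0,t)$, inequality (11) gives $T(|t|)\le c_3G(t)^{\kappa/\xi^2}$. So this integral is finite as well. □

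## References

[1] Berger, J. (1975). Minimax estimation of location vectors for a wide class of densities. *Ann. Statist.* **3**, 1318–1328.

[2] Blumenthal, S. and Cohen, A. (1968). Estimation of two ordered translation parameters. *Ann. Math. Statist.* **39**, 517–530.

[3] Borell, C. (1975). Convex set functions in $d$-space. *Period. Math. Hungar.* **6**, 111–136.

[4] Brandwein, A. C. and Strawderman, W. E. (2012). Stein estimation for spherically symmetric distributions: recent developments. *Statist. Sci.* **27**, 11–23.

[5] Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* **22**, 366–389.

[6] Bobkov, S. G. and Ledoux, M. (2009). Weighted Poincaré-type inequalities for Cauchy and other convex measures. *Ann. Probab.* **37**, 403–427.

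[7] Farrell, R. H. (1964). Estimators of a location parameter in the absolutely continuous case. *Ann. Math. Statist.* **35**, 949–998.

[8] Fourdrinier, D., Marchand, É., Righi, A. and Strawderman, W. E. (2011). On improved predictive density estimation with parametric constraints. *Electron. J. Stat.* **5**, 172–191.

[9] Nguyen, V. H. (2014). Dimensional variance inequalities of Brascamp–Lieb type and a local approach to dimensional Prékopa's theorem. *J. Funct. Anal.* **266**, 931–955.

[10] Hartigan, J. A. (2004). Uniform priors on convex sets improve risk. *Statist. Probab. Lett.* **67**, 285–288.

[11] Katz, M. W. (1961). Admissible and minimax estimates of parameters in truncated spaces. *Ann. Math. Statist.* **32**, 136–142.

[12] Kubokawa, T. (1994). A unified approach to improving equivariant estimators. *Ann. Statist.* **22**, 290–299.

[13] Marchand, É. and Strawderman, W. E. (2005). On improving on the minimum risk equivariant estimator of a location parameter which is constrained to an interval or a half-interval. *Ann. Inst. Statist. Math.* **57**, 129–143.

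[14] Marchand, É. and Strawderman, W. E. (2012). A unified minimax result for restricted parameter spaces. *Bernoulli* **18**, 635–643.

[15] Maruyama, Y. and Takemura, A. (2008). Admissibility and minimaxity of generalized Bayes estimators for spherically symmetric family. *J. Multivariate Anal.* **99**, 50–73.
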